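# Leaves and stability for Berge paths in connected hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r+3\le k\le 2r+1$ and let $n$ be large. Li and Luo proved that a connected $r$-uniform hypergraph on $n$ vertices with no Berge path on $k$ vertices has at most $n-(k-3)+\binom{k-3}{r}$ edges. We strengthen this to a bound that depends on the number $w$ of vertices of degree at least two. For $k\ge 8$, the new bound is best possible up to an additive constant for every $w\ge k-2$. It also determines all extremal hypergraphs in the theorem of Li and Luo, including a new one when $k=r+3$. For hypergraphs of minimum degree at least two and all $8\le k\le 2r+1$, we obtain a bound that is exact whenever $r$ divides $n-1$.

## 1. Introduction

The Turán number $\operatorname{ex}(n,F)$ is the largest size of an $n$-vertex graph containing no copy of $F$. For the path $P_k$ on $k$ vertices, the basic estimate is the following.

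**Theorem 1.1** (Erdős–Gallai [3]). *If $n\ge k\ge2$, then $\operatorname{ex}(n,P_k)\le (k-2)n/2$.*

Equality requires a disjoint union of cliques, so one expects a better bound for connected graphs. Write $\operatorname{ex}^{\rm conn}$ for the maximum over connected hosts.

**Theorem 1.2** (Kopylov [9]). *If $n\ge k\ge5$, then*
$$\operatorname{ex}^{\rm conn}(n,P_k)=\max\left\{\binom{k-2}2+n-k+2,\ \binom{\lceil k/2\rceil}2+\left\lfloor\frac{k-2}2\right\rfloor\big(n-\lceil k/2\rceil\big)\right\}.$$

Balister, Győri, Lehel and Schelp [1] found the extremal graphs, and Füredi, Kostochka and Verstraëte [5] proved a stability version. We study these two refinements for hypergraphs.

### 1.1 Berge paths in hypergraphs

All hypergraphs are simple and $r$-uniform, with $r\ge3$. A *Berge path* on $k$ vertices consists of distinct vertices $v_1,\dots,v_k$ and distinct edges $e_1,\dots,e_{k-1}$ with $v_i,v_{i+1}\in e_i$. We say that $e_i$ *joins* $v_i$ to $v_{i+1}$. Adding a further edge that joins $v_k$ to $v_1$ gives a *Berge cycle*. For such a path or cycle $R$, the set $V(R)$ consists of the $v_i$ only. We write $\mathcal{BP}_k$ for the family of Berge paths on $k$ vertices. A hypergraph is *connected* if any two vertices are the ends of a Berge path.

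Theorem 1.1 was extended to Berge paths by Győri, Katona and Lemons [7] and by Davoodi, Győri, Methuku and Tompkins [2]. For connected hypergraphs and long paths, the work of Füredi, Kostochka and Luo [4] and of Győri, Salia and Zamora [8] led to the following result.

**Theorem 1.3** (Zhao, Gerbner, Zhou [12]). *If $k\ge2r+2$ and $n$ is sufficiently large, then*
$$\operatorname{ex}^{\rm conn}_r(n,\mathcal{BP}_k)=\binom{\lfloor k/2\rfloor-1}{r-1}\big(n-\lceil k/2\rceil\big)+\binom{\lceil k/2\rceil}{r}.$$

Gerbner, Nagy, Patkós, Salia and Vizer [6] proved stability when $k\ge(2+\eta)r+O_\eta(1)$, for any fixed $\eta>0$. Zhang, Broersma, Győri, Tompkins and Wang [11] studied $k\le r+2$. They also made a conjecture about the intermediate range, which was recently settled.

**Theorem 1.4** (Li, Luo [10]). *If $r+3\le k\le2r+1$ and $n\ge\max\{(r-1)^2,\ k-3+2\binom{k-3}{r-1}\}$, then*
$$\operatorname{ex}^{\rm conn}_r(n,\mathcal{BP}_k)=n-(k-3)+\binom{k-3}{r}.$$

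A *leaf* is a vertex of degree one. The examples for Theorem 1.4 have at most $k-3$ non-leaves. We determine how many edges are lost when there are more.

## 2. Main Theorem and proof discussion

For $6\le k\le2r+1$, put
$$t=\lfloor k/2\rfloor-1,\qquad M=\binom kr+k^3r,\qquad n_0=2r^5M.$$
Let $\varepsilon=0$ if $k$ is even, $\varepsilon=1$ if $k$ is odd and $k\le 2r-1$, and $\varepsilon=2$ if $k=2r+1$. For $k\ge r+3$, also put
$$w_0=\max\{k-3,r+1\},\qquad s=\min\{k,2r\}-r-1,\qquad \sigma=\begin{cases}1/(r-1)&\text{if }k=r+3\ge8,\\ s/r&\text{otherwise.}\end{cases}$$
In this range, $r/2\le t\le r-1$ and $2\le s\le t$.

**Theorem 2.1.** *Let $r+3\le k\le2r+1$ and $n\ge n_0$. If $H$ is a connected, $\mathcal{BP}_k$-free, $n$-vertex hypergraph with $w\ge w_0$ non-leaves, then*
$$|E(H)|\le\max\left\{\frac tr(n-1)+\varepsilon,\ \ n-(k-3)+\binom{k-3}r-(1-\sigma)(w-w_0)\right\}.$$

Three constructions show how sharp this is. The *sunflower* $\mathcal S_{n,r}$ consists of all $r$-sets containing a fixed $(r-1)$-set $K$, its *core*.

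**Construction 2.2.** The family $\mathcal H_1$ of [10] is obtained from a complete hypergraph on $k-3$ vertices by adding $n-(k-3)$ edges, each consisting of a new leaf and $r-1$ clique vertices.

For $k=r+3$, define also $\mathcal S'_{n,r}$ as follows. Take $\mathcal S_{n-2,r}$, distinct $x_1,x_2\in K$ and new vertices $y,z$, and add the two edges $(K\setminus\{x_i\})\cup\{y,z\}$.

The vertices $y,z$ cannot both be interior to a Berge path, so $\mathcal S'_{n,r}$ is $\mathcal{BP}_{r+3}$-free. Construction 2.2 attains the second term of Theorem 2.1 at $w=w_0$.

**Construction 2.3** (compare [11]). Suppose $r\mid n-1$. Take $(n-1)/r$ blocks of $r+1$ vertices, disjoint apart from one common vertex. Put $t$ edges in each block, and $\varepsilon$ additional edges in one block.

A Berge path uses at most two blocks and at most $r$ edges of each, so it has at most $k-2$ edges. If $k\ge8$, there are no leaves.

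For $k\ge8$ and other large $n$, enlarge at most $r-1$ of the ordinary blocks to $r+2$ vertices. In each of these, let three of the $t$ edges omit disjoint pairs. This gives $t\lfloor (n-1)/r\rfloor+\varepsilon$ edges and no leaves.

**Construction 2.4.** At a core vertex $x$ of a sunflower with at least two edges, attach any number of blocks of $r+1$ vertices, each with $s$ edges. If $k=r+3$, let only one edge of each block contain $x$.

Here a Berge path has at most $\max\{2s,s+r-1\}\le k-2$ edges. For $k\ge8$, the number of edges is $n-w+\sigma(w-r+1)$.

Thus, for $k\ge8$ and every $w_0\le w\le n$, Theorem 2.1 gives the maximum size of such a hypergraph with at least $w$ non-leaves, up to a constant depending only on $k$. It also identifies the extremal hypergraphs.

**Corollary 2.5.** *Let $r+3\le k\le2r+1$ and $n\ge n_0$. The connected $\mathcal{BP}_k$-free $n$-vertex hypergraphs of maximum size are exactly the members of $\mathcal H_1$, together with $\mathcal S'_{n,r}$ if $k=r+3$.*

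When there are no leaves, the assumption $k\ge r+3$ is unnecessary.

**Theorem 2.6.** *Let $6\le k\le2r+1$ and $n\ge n_0$. A connected, $\mathcal{BP}_k$-free, $n$-vertex hypergraph of minimum degree at least two has at most $\frac tr(n-1)+\varepsilon$ edges. This is attained whenever $k\ge8$ and $r\mid n-1$.*

The proofs do not use Theorem 1.4. Our threshold $n_0$ exceeds the one there by a factor polynomial in $r$.

### 2.1 Proof outline

As in [10], we count edges in the components left after deleting a long path or cycle from the incidence graph. Our main tool is a depth-first partition of each component. Every part is either sparse or a single edge with some private vertices.

Applying this to a longest path proves Theorem 2.6. It also proves Theorem 2.1 unless $H$ contains a large sunflower. In that case we apply it to a longest cycle through an edge of the sunflower, and Pósa-type rotations improve the density from $t/r$ to $\sigma$. The last step for $k=r+3$ is in the Appendix.

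### 2.2 Tools and Lemmas

Let $I$ be the incidence graph of $H$. Its elements are called *nodes*, and the words *vertex* and *edge* always refer to $H$.

A *piece* is a connected induced subgraph $Q$ of $I$ that contains a vertex and has an edge not contained in its vertex set $V(Q)$. The *trace* of an edge $e$ of $Q$ is $\tau(e)=e\setminus V(Q)$. In each piece we fix a largest trace $Y$, and put
$$j(e)=\begin{cases}|Y|-1&\text{if }\tau(e)=Y,\\ |\tau(e)|&\text{otherwise.}\end{cases}$$

A *route* is a path $f_1,u_1,f_2,\dots,u_{d-1},f_d$ in $Q$, beginning and ending with edges, such that $d\ge2$ and $\tau(f_1)=Y$. For a given route we write $X=\tau(f_d)$, $j=j(f_d)$, and
$$S=\begin{cases}X\cup Y&\text{if }|X|=|Y|,\\ Y&\text{otherwise,}\end{cases}\qquad h=\begin{cases}d&\text{if }d+j\le r,\\ d-1&\text{otherwise.}\end{cases}$$
Note that $|S|\ge j+1$, and that
$$h+j\le r-1\quad\text{implies}\quad h=d.\tag{1}$$

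The piece is *$\ell$-shallow* if every route has $d+j\le\ell$. A *leg* at $z\notin V(Q)$ is a Berge path starting at $z$ whose other nodes lie in $Q$. Its *length* is its number of edges.

Part (b) of the next lemma is a path version of the spacing lemma for cycles in [10].

**Lemma 2.7.** *Every route has the following properties.*

*(a) Each vertex of $S$ has a leg of length $h$, and each vertex of $X$ has a leg of length $h-1$.*

*(b) Suppose $X\cup Y$ lies on a Berge path on which distinct $x\in X$ and $y\in Y$ are always at distance at least $d$. Let $J$ be the vertex set of the shortest segment containing $X\cup Y$, and let $\rho$ be the number of its ends outside $S$. Then $|J|\ge2j+1+\rho$. If $j\ge1$, then $|J|\ge2j+d-1$. If equality holds in the latter bound, then both ends lie in $S$, one in $X$ and the other in $Y$.*

*Proof.* (a) Following the route gives a leg of length $d-1$ at each vertex of $X\cup Y$. Suppose $d+j\le r$. If $X\ne Y$, then $f_d$ has at least $d$ vertices in $Q$, so one of them is off the route and extends the leg. The same holds for $f_1$ if $|X|=|Y|$. If $X=Y$, then $f_1$ and $f_d$ meet $V(Q)$ in distinct sets of size at least $d-1$. One of them has a vertex off the route, and we follow the route towards it.

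(b) Color $X\setminus Y$ red and $Y\setminus X$ blue, and give each vertex of $X\cap Y$ its own color. If the color changes $c$ times along $J$, then $|J|\ge|X\cup Y|+(d-1)c$. Moreover:

- if $X=Y$, then $c\ge j$;
- if $X\neq Y$ and $|X|=|Y|$, then $c\ge|X\cap Y|+1$;
- if $|X|<|Y|$, then $c\ge|X\cap Y|+\rho$.

In each case $|X\cup Y|+c\ge2j+1+\rho$. If $j\ge1$, at least two colors occur, so $c\ge1$ and the second bound follows. Equality in it forces $\rho=0$. It also forces the ends to have different colors, since otherwise each bound on $c$ improves by one. ∎

A *pendant part* of $Q$ is an edge $e$ together with a set $T\subseteq e\cap V(Q)$ of vertices lying in no other edge of $Q$. The elements of $T$ are its *tips*, and $e\setminus T$ is its *core*. We regard a piece with one edge as a single pendant part.

**Lemma 2.8.** *Let $2\le\ell\le r$ and $q=r-\ell$, and let $Q$ be an $\ell$-shallow piece with at least two edges. Its nodes can be partitioned so that the following hold, where $b$ and $v$ denote the numbers of edges and vertices in a part.*

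*(a) The first part has $b\le\ell$ and $v\ge q+b$, and its edges are those of a route.*

*(b) Every other part has $b\le\ell-1$. It is either pendant with $v\ge q$, or satisfies $v\ge q+b$. The last bound improves to $v\ge q+b+1$ if every nonempty trace is $Y$.*

*(c) All the pendant parts with $v=q$ have the same core.*

*(d) The core vertices in $Q$ of each of these pendant parts lie on a route ending at its edge.*

*Proof.* Add a new vertex $u_0$, adjacent to the edges with trace $Y$. Let $\bar e$ be the neighborhood of $e$ in the enlarged graph. Then $|\bar e|=r-j(e)$, so
$$|\bar e|\ge q+d\quad\text{whenever a route with $d$ edges ends at }e.\tag{2}$$

Start with $D=Q$ and with $u_0$ as its *anchor*. Take a longest path that starts at the anchor, continues in $D$ and ends at an edge. Its nodes in $D$ form a *branch* $B$. Let $T$ be the set of vertices isolated in $D-B$, and make $B\cup T$ a part. Repeat in every other component of $D-B$, using its last neighbor on $B$ as the anchor.

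The branches form a tree rooted at $u_0$. By induction, all outside neighbors of $D$ lie on the tree path from $u_0$ to its anchor. Every tree path from $u_0$ has at most $\ell$ edges and begins on the first branch. This gives the bounds on $b$.

Fix $D,B,T$, and let $u_0,f_1,u_1,\dots,u_{d-1},f_d=e$ be the tree path to the end of $B$. The anchor is $f_i$ or $u_i$, where $i=d-b$. We use three observations.

(i) We have $\bar e\subseteq\{u_0,\dots,u_{d-1}\}\cup T$. The same holds for the last edge of any reordering of $B$ as a path from the anchor. Otherwise there would be a longer branch.

(ii) No path with nonempty interior in $D$ joins two consecutive nodes of the tree path from $u_0$ to the anchor. Such a detour would lengthen an earlier branch.

(iii) Suppose $i\ge1$ and a path from the anchor into $D$ ends at an edge $g$. If the anchor is a vertex, suppose also that this path has at least two edges. Then $u_{i-1}\notin\bar g$.

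For the anchor $f_i$, (iii) follows from (ii). Suppose the anchor is $u_i$, lying on a branch $B'$, and $u_{i-1}\in\bar g$. We obtain a path from $u_{i-1}$ through $D$ to $u_i$ with at least two edges. If $f_i\in B'$, using it in place of $f_i$ lengthens $B'$. Otherwise $f_i$ is the anchor of $B'$, and continuing the path to $f_i$ contradicts (ii) for $B'$.

**Case 1:** the anchor is $f_i$. Then $B$ has $b$ vertices. By (2), (i) and (iii), $|T|\ge q+1$.

**Case 2:** the anchor is $u_i$ and $b\ge2$. This includes the first part. Now $v=b-1+|T|$. Let $A$ be $\{u_0,\dots,u_{d-1}\}\cup T$, with $u_{i-1}$ removed if $i\ge1$. Then $\bar e\subseteq A$, so $|A|\ge q+d$. For $i\ge1$ this gives $v\ge q+b$.

It remains to show that $|A|\ge q+d+1$ if $i=0$ or every nonempty trace is $Y$. Otherwise $\bar e=A$ and $|A|=q+d$. In particular $u_{d-2}\in\bar e$, so we may exchange $e$ and $f_{d-1}$ on the branch. By (2), (i) and (iii), also $\bar f_{d-1}=A$. Under either assumption the two edges then have the same trace. Hence they are equal, a contradiction.

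**Case 3:** the anchor is $u_{d-1}$ and $b=1$. Then $T\subseteq e$ and $|T|\ge q$. Suppose a vertex of $T$ lies in another edge of $Q$. That edge is some $f_m$ with $m<d$. By (ii), $\bar e$ contains neither $u_{m-1}$ nor $u_m$, so $|T|\ge q+2$. Otherwise the part is pendant, and (d) follows from (i).

Finally, suppose a pendant part has $|T|=q$. Then $\bar e=\{u_0,\dots,u_{d-1}\}\cup T$, so $\tau(e)=Y$ and $d=\ell-|Y|+1$. Applying (iii) to the branch containing $u_{d-1}$ shows that this is the first branch. Hence the core consists of $Y$ and the first $\ell-|Y|$ vertices of the first branch, proving (c). ∎

We will repeatedly use the fact that $b\le\ell\le r$ and $v\ge r-\ell+b$ imply $b\le\ell v/r$.

**Lemma 2.9.** *Let $2\le t\le r-1$, and let $Q$ be a piece with at least two edges. Suppose every nonempty trace is $Y$, every route has $j=0$, and there is no leg of length $t+2$. Then we can remove disjoint pendant parts, each with at least $\max\{1,r-t-1\}$ tips, so that the remaining $m$ edges and $v$ vertices satisfy*
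$$m\le \frac trv+1\ \text{ if }t\le r-2,\qquad m\le\frac trv+2\ \text{ if }t=r-1.$$

*Proof.* If $Q$ is $(t+1)$-shallow, apply Lemma 2.8 with $\ell=t+1$. The first part has $b-1\le tv/r$, and every other non-pendant part has $b\le tv/r$. A pendant part without tips requires $t=r-1$, and by (c) there is at most one. This proves the assertion.

Otherwise some route has $d=t+2$. By Lemma 2.7(a), $t=r-1$ and $d=r+1$. Use $u_0$ and $\bar e$ as in the previous proof, and note that $e\mapsto\bar e$ is injective here. Put $Z=\{u_0,\dots,u_r\}$. Call an edge *terminal* if it ends a route on the same nodes. Since there is no leg of length $r+1$, the set $\bar e$ is an $r$-subset of $Z$ for every terminal $e$.

If a route ends at $e$ and $u\in\bar e$, we can go from $u$ to $e$ and then backwards along the route. Thus the edge following $u$ is terminal. The set $\bar f_{r+1}$ omits just one vertex $u_i$, so all edges of the route except possibly $f_{i+1}$ are terminal. Among these $r\ge3$ edges, one is adjacent to both $u_i$ and $u_{i+1}$. A second rotation therefore makes $f_{i+1}$ terminal too.

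Hence $|Y|=1$, and the route's edges form a complete hypergraph on $Y\cup\{u_1,\dots,u_r\}$. Each of $u_1,\dots,u_r$ ends a leg of length $r$ within this clique, and any further edge at that vertex would extend the leg. So $Q$ has $r+1$ edges and $r$ vertices, as required. ∎

**Lemma 2.10.** *Suppose a piece $Q$ has no route with three edges, and let $\tau(f)=Y$. Then every other edge $e$ of $Q$ meets $f$ in $Q$ and forms a pendant part with tip set $(e\cap V(Q))\setminus f$. If this set is empty, then $e\cap V(Q)=f\cap V(Q)$ and $j(e)=|Y|$.*

*Proof.* If the first assertion failed, there would be a route with three edges starting at $f$. The second follows from $|\tau(e)|\le|Y|$ and $e\ne f$. ∎

Finally, let $R$ be a Berge path or cycle in a connected hypergraph, and delete its nodes from $I$. A component with one node is a vertex or an edge contained in $V(R)$. Any other component with an edge meeting $V(R)$ is a piece, which we call *ordinary*. Each remaining component has a vertex $z$ lying in an edge of $R$. Deleting $z$ splits it into pieces with $Y=\{z\}$, which we call *remote*. Together these are the *pieces of $R$*.

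## 3. Proof of Theorem 2.1

Let $6\le k\le 2r+1$, and let $H$ be connected and $\mathcal{BP}_k$-free, with $n\ge n_0$ vertices and $p=n-w$ leaves. We prove Theorem 2.6 along the way. The two alternatives in Theorem 2.1 are
$$|E(H)|\le\frac tr(n-1)+\varepsilon,\tag{A}$$
$$|E(H)|\le p+\beta+\sigma(w-w_0),\tag{B}$$
where $\beta=2$ if $k=r+3$, and $\beta=\binom{k-3}r$ if $k\ge r+4$.

Let $P$ be a longest Berge path.

**Claim 3.1.** *Every piece of $P$ is $t$-shallow.*

*Proof.* Consider a route in an ordinary piece. Distinct $x\in X$ and $y\in Y$ are at distance at least $d$ on $P$, since the route can replace the segment between them. By Lemma 2.7(a), vertices of $S$ are at distance at least $h$ from both ends of $P$, and vertices of $X$ are at distance at least $h-1$. Lemma 2.7(b) now gives
$$k-1\ge(2j+1+\rho)+(2h-\rho).$$
Thus $h+j\le t$.

In a remote piece, $j=0$. A leg at $z$ can be continued through an edge of $P$ along the longer side of $P$. Hence $h+1+\lceil |V(P)|/2\rceil\le|V(P)|$, and again $h\le t$. Now apply (1). ∎

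A *large sunflower* is a set of $r+1$ edges, each consisting of the same $(r-1)$-set and a leaf of $H$.

**Claim 3.2.** *If $H$ has no leaves, then (A) holds. If $k\ge r+3$, $w\ge w_0$ and $H$ has no large sunflower, then (A) or (B) holds.*

*Proof.* Partition the pieces of $P$ using Lemma 2.8 with $\ell=t$. The edges of $P$ cover at most $kr$ vertices.

**Case 1:** at least $2k^2r$ parts have $t$ edges. These are first parts of different pieces, and each gives a leg of length $t$ at a vertex covered by $E(P)$. So some vertex $x$ starts $2k$ otherwise disjoint Berge paths of length $t$. Every Berge path starting at $x$ avoids one of them apart from $x$, and therefore has at most $k-2-t$ edges.

The components of $I-x$ are pieces with $Y=\{x\}$. At most one has a leg of length $t+1$, and only if $k$ is odd. Apply Lemma 2.9 to that piece. The others are $t$-shallow, and we apply Lemma 2.8 to them. This gives
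$$|E(H)|\le\frac tr(n-1-n')+m'+\varepsilon,\tag{3}$$
where $m'$ counts pendant parts and $n'$ counts their tips. These tips are leaves. Each counted part has at least one tip, and at least two if $k\le2r-2$. Thus (A) holds if there are no leaves. It also holds for $r+3\le k\le2r-2$, because $t/r\ge1/2$.

Suppose $k\ge\max\{r+3,2r-1\}$. Then $\sigma=t/r$, and (3) gives $|E(H)|\le p+\sigma(w-1)+\varepsilon$. So (B) follows if $\varepsilon+\sigma(w_0-1)\le\beta$. This holds with equality for $(k,r)=(6,3)$. For $k=r+4$ it reads $\varepsilon+t\le r+1$, and for $k\ge r+5$ it follows from $k-2\le\binom{k-3}2\le\beta$.

Only $(k,r)=(7,4)$ remains. By Lemma 2.8(c) and the absence of a large sunflower, at most four pendant parts in (3) have exactly one tip. Hence $|E(H)|\le(n-1)/2+3$. The right side of (B) is $(n-1+p)/2$, so it suffices to show that $p\ge6$.

Since $t=2$, Lemma 2.10 shows that every piece of $P$ with at least two edges has a vertex lying in just one of its edges. There are at least $2k^2r$ such pieces, and at most $kr$ of these vertices are covered by $E(P)$. So $p\ge6$.

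**Case 2:** fewer than $2k^2r$ parts have $t$ edges. Set aside the edges of these parts, the edges on $P$ or inside $V(P)$, and the edges of pendant parts with a tip covered by $E(P)$. Their number is at most
$$2k^2rt+k+\binom{k-1}r+kr\le M.$$

Let the remaining pendant parts have $p'$ tips in total, and let $p_1$ of these parts have exactly one tip. All these tips are leaves, so $n-p'\ge w$. Every other remaining part has $b\le t-1$ and $v\ge r-t+b$. Therefore
$$|E(H)|\le M+\frac{p'+p_1}2+\frac{t-1}{r-1}(n-p').\tag{4}$$
Note that $\frac tr-\frac{t-1}{r-1}\ge\frac1{r(r-1)}$. If there are no leaves, (4) gives (A).

Now assume the hypotheses of the second assertion. Each core belongs to at most $r$ of the parts counted by $p_1$. If such a part is a whole piece, its core lies in $V(P)$. Otherwise $t=r-1$, and its core is determined by its piece, which contains a non-leaf. Thus $p_1\le rM$ if $t\le r-2$, and $p_1\le rM+rw$ if $t=r-1$.

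If $t\le r-2$, then (4) gives $|E(H)|\le rM+tn/r-w/r^2$. Either (A) holds or $w\le2r^3M$. In the latter case $|E(H)|\le rM+n-2n/r\le n-w$, which gives (B).

If $t=r-1$, then (4) gives $|E(H)|\le M+n-w/(r-1)$, while the right side of (B) is at least $n-w/r-k$. Either (B) holds or $w\le2r^2M$. In the latter case (4) gives
$$|E(H)|\le2r^3M+\frac{r-2}{r-1}n\le\frac{r-1}r(n-1).\qquad∎$$

This proves Theorem 2.6. From now on assume that $k\ge r+3$, $w\ge w_0$, and $H$ has a large sunflower with core $K$. Put $a=k-r-2$, so that $1\le a\le r-1$.

A *petal* is an edge consisting of $K$ and a leaf. A Berge cycle is *good* if it uses a petal. Let $C$ be a longest good cycle. A petal on $C$ joins two vertices of $K$, so at least two petals are unused. Also $K\subseteq V(C)$, since a missing vertex could be inserted next to a petal.

Write $U=V(C)\setminus K$ and $\mu=|U|$. Deleting a petal from $C$ leaves a path $C^\circ$ with both ends in $K$. Extending it by two petals shows that $\mu\le a$.

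Among longest good cycles, choose $C$ so that every edge joining two vertices of $K$ is a petal. Subject to this, maximize the number of its edges contained in $V(C)$, as in [10]. Subject to both conditions, maximize the number of its edges of the form $K\cup\{y\}$ with $y\in U$.

Orient $C$, and write $x^+$ and $x^-$ for the vertices following and preceding $x$. Each unused petal, with its leaf, is a piece of $C$. The following facts hold for either orientation.

**(F1)** *If distinct $x,y\in V(C)$ lie in different edges of the same piece, then $x^+$ and $y^+$ are not both in $K$.*

Otherwise go from $x$ through the piece to $y$, backwards to $x^+$, through an unused petal to $y^+$, and forwards to $x$. This is a longer good cycle.

**(F2)** *A leg at $y\in V(C)$ into a piece with at least two edges has length at most $a+2-\mu$. If $y^+$ or $y^-$ lies in $K$, it has length at most $a+1-\mu$.*

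To see this, continue the leg around $C$, and in the second case finish with an unused petal. The same argument gives the next fact.

**(F3)** *Let $z\notin V(C)$ lie in an edge of $C$. A Berge path from $z$ avoiding the nodes of $C$ has at most $a+1-\mu$ edges. If that edge of $C$ joins $K$ to $U$, the path has at most $a-\mu$ edges.*

**(F4)** *Let $z\notin V(C)$ lie in an edge $f$ of $C$ joining $K$ to $U$. If $z\in e\notin E(C)$, then $|e\cap V(C)|\le\mu$.*

Say $f$ joins $y\in U$ to $y^+\in K$. It suffices to show that no $x\in e\cap V(C)$ has $x^+\in K$. If $x=y$, we could replace $f$ by $e,z,f$. Otherwise follow $y,f,z,e,x$, go backwards to $y^+$, use a petal to reach $x^+$, and go forwards to $y$. In both cases we obtain a longer good cycle.

**Claim 3.3.** *Remote pieces of $C$ are $s$-shallow. Every route in an ordinary piece has $h+j\le a+1$, with equality only if $j=\mu$. In particular, all pieces are $s$-shallow if $k\le2r$.*

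*Proof.* For a remote piece, the vertex $z$ is a non-leaf outside $V(C)$ in an edge of $C$. That edge is not a petal, so $\mu\ge1$. Now $j=0$, and (F3) gives $h\le a\le s$.

For an ordinary piece, suppose first that $S^+\cup S^-\subseteq U$. If $S^+=S^-$, this set is invariant under moving two steps around $C$. It then contains an end of a petal, which is impossible. So $\mu\ge|S|+1\ge j+2$, and (F2) gives $h+j\le a$.

Otherwise we may assume that $y^+\in K$ for some $y\in S$. Then $h\le a+1-\mu$ by (F2). We apply (F1):

- if $y\in Y\setminus X$, all successors of $X$ lie in $U$;
- if $y\in X\setminus Y$, all successors of $Y$ lie in $U$;
- if $y\in X\cap Y$, all successors of $(X\cup Y)\setminus\{y\}$ lie in $U$.

In each case $j\le\mu$, proving the second assertion. For $k\le2r$ we have $s=a+1\le r-1$, so (1) gives the last assertion. ∎

The case $k=r+3$ is completed in the Appendix. Assume now that $k\ge r+4$, so that $\sigma=s/r$. Give each leaf weight $1$ and each other vertex weight $\sigma$. The *excess* of a set of nodes is its number of edges minus the weight of its vertices. Define
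$$\Delta_0=\begin{cases}2&\text{if }k=2r+1\text{ and }\mu=0,\\ 2/r&\text{if }k=2r+1\text{ and }\mu=r-2,\\0&\text{otherwise.}\end{cases}$$

**Claim 3.4.** *We can remove disjoint pendant parts, each with at least one tip, from the pieces of $C$ so that what remains has total excess at most $\Delta_0$.*

*Proof.* In an $s$-shallow piece, the non-pendant parts of Lemma 2.8 have excess at most zero. Let $Q$ be a piece that is not $s$-shallow. By Claim 3.3, $Q$ is ordinary, $k=2r+1$, and some route has $d+j\ge r$. Every such route has $h+j=r$ and $j=\mu$.

Suppose $\mu=0$. Then $Q$ has a leg of length $r$ at a vertex of $K$. Two such pieces would give a Berge path on at least $2r+1$ vertices, so $Q$ is unique. By (F1), either all nonempty traces of $Q$ are the same singleton, or just one edge has a nonempty trace. By (F2), there is no leg of length $r+1$. Lemma 2.9 now leaves excess at most $2$.

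Suppose $\mu\ge1$, and take any route with $d+j\ge r$. By the maximality of $C$, Lemma 2.7(b) applies to $C^\circ$. This path has $r-1+j\le2j+d-1$ vertices. Hence equality holds, and its ends lie in $S$, one in $X$ and the other in $Y$.

The route closes $C^\circ$ into a longer cycle, which cannot be good. So no two vertices of $K$ are consecutive on $C^\circ$, and $\mu\ge r-2$. Since $d+j=r$, we obtain
$$d=2,\qquad j=\mu=r-2.\tag{5}$$
Both ends of $C^\circ$ have legs of length two into $Q$. A second such piece would give a Berge path on $2r+1$ vertices, so again $Q$ is unique.

By (F2), applied at the end of $C^\circ$ in $Y$, every route in $Q$ has $h\le2$. A route with three edges would therefore have $d+j>r$, contrary to (5). Apply Lemma 2.10, noting that $|Y|\ge r-2$. If every edge other than $f$ has a tip, the remaining excess is at most $1-\sigma=1/r$.

Otherwise some $e$ has the same vertices in $Q$ as $f$, and $j(e)=|Y|$. By (5), $|Y|=r-2$, so these edges share two vertices in $Q$. A third edge would give a route with three edges. Thus $Q$ has two edges and two vertices, and its excess is at most $2-2\sigma=2/r$. ∎

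Call an edge of $C$ *exposed* if it is neither a petal nor a subset of $V(C)$. Let $\Delta_1$ be the sum of the positive excesses of the removed pendant parts.

**Claim 3.5.** *The quantity $\Delta_1$ is at most $(r-2)(1-\sigma)$ times the number of exposed edges. If $k\le2r$, only exposed edges joining two vertices of $U$ need to be counted.*

*Proof.* A pendant part has excess at most $1-\sigma$. If its excess is positive, its tips are non-leaves, so they lie in exposed edges. Each exposed edge has at most $r-2$ vertices outside $V(C)$. This proves the first assertion.

Let $k\le2r$, and suppose a tip $z$ lies in an edge of $C$ joining $K$ to $U$. By (F4), at most $\mu$ core vertices of its part lie on $C$. The other core vertices lie on one Berge path from $z$ avoiding $C$. This is clear for a one-edge piece. Otherwise follow the route in Lemma 2.8(d) backwards, continuing to $Y$ if the piece is remote.

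By (F3), there are at most $a-\mu$ of these other core vertices. So the part has at least $r-a$ tips, whose weight is at least $(a+1)(r-a)/r\ge1$. ∎

Let $F$ consist of the exposed edges and all edges contained in $V(C)$. Each petal on $C$ has its own leaf, which belongs to no piece. The vertices outside $V(C)$ have total weight $p+\sigma(w-w_0)+\sigma(a-\mu)$. Therefore (B) follows from the next claim.

**Claim 3.6.** $\displaystyle |F|+\Delta_0+\Delta_1+\sigma(a-\mu)\le\binom{r-1+a}r.$

*Proof.* If no edge is exposed, then $\Delta_1=0$ and $|F|\le\binom{r-1+\mu}r$. Each increase of $\mu$ by one increases this binomial coefficient by at least one. If $\Delta_0>0$, then $\mu<a$, and the last increase is $\binom{2r-3}{r-1}\ge3$. The claim follows.

Suppose some edge is exposed, so that $\mu\ge1$. Let $U$ form $g$ maximal segments of $C$. Then $g\le r-2$. There are $2g$ edges of $C$ joining $K$ to $U$, and $\mu-g$ joining two vertices of $U$.

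By the choice of $C$, no edge of $F\setminus E(C)$ contains a pair joined by an exposed edge. Nor can it equal $K\cup\{y\}$ when $y$ is an end of a segment of $U$. Put
$$G(N)=\binom Nr-\binom{N-2}{r-2}.$$
This counts the $r$-subsets of an $N$-set that do not contain a given pair, and it is strictly increasing for $N\ge r$.

Fix a pair joined by an exposed edge, and choose one end $y$ of each segment. At most one of the $g$ sets $K\cup\{y\}$ contains the pair, and none does if the pair lies in $U$. Consequently
$$|F|\le\mu+1+G(r-1+\mu),\tag{6}$$
and this improves by one if an exposed edge joins two vertices of $U$.

**Case 1:** $a=2$ and $r\ge4$. Here $\Delta_0=0$. If no exposed edge joins two vertices of $U$, then $\Delta_1=0$, and (6) bounds the left side of the claim by $5\le r+1$.

Otherwise $\mu=2$ and $g=1$, and the restrictions above give $F\subseteq E(C)$. Then $|F|=3$ and $\Delta_1\le r-2$, as required.

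**Case 2:** $a=2$ and $r=3$. If $\mu=1$, the left side is at most $2+\frac23+\frac23+\frac23=4$.

If $\mu=2$, let the vertices of $C^\circ$ be $x,y_1,y_2,x'$, in order. An edge of $F\setminus E(C)$ would have to be one of $xy_1y_2$ and $x'y_1y_2$, and the middle edge of $C^\circ$ would be the other. We could then use one of these triples in place of an exposed edge and the other in the middle. This contradicts the choice of $C$. So $|F|=3$, $\Delta_0=0$ and $\Delta_1\le1$.

**Case 3:** $a\ge3$ and $k\le2r$. By (6), it suffices to prove $a+1+\Delta_1\le\binom{r-3+a}{r-2}$. Claim 3.5 gives $\Delta_1\le(a-1)(r-a-1)$. Since $a\le(a-1)^2$,
$$a+1+\Delta_1\le(a-1)(r-2)+1\le\binom{r-3+a}{r-2}.$$

**Case 4:** $k=2r+1$ and $r\ge4$. Here $a=r-1$ and $\Delta_0\le G(r-1+a)-G(r-1+\mu)$. Each exposed edge contributes at most $(r-2)/r<1$ to $\Delta_1$.

If no exposed edge joins two vertices of $U$, there are at most $2r-4$ exposed edges. Otherwise there are at most $2r-3$, and the improvement in (6) pays for the extra one. It therefore suffices to check that
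$$r+\frac{2(r-2)^2}r\le\binom{2r-4}{r-2}.$$
This is an equality for $r=4$. For $r\ge5$, the left side is less than $3r$ and the right side is greater than $3r$. ∎

Together with the Appendix, this proves Theorem 2.1.

*Proof of Corollary 2.5.* Let $H$ have maximum size. Construction 2.2 gives
$$|E(H)|\ge n-(k-3)+\binom{k-3}r\ge n-r+1.$$
This exceeds the right side of (A), so Theorem 2.1 gives $w\le w_0$. Also $w\ge r-1$, since otherwise every edge has at least two leaves.

Counting edges with and without leaves gives $|E(H)|\le n-w+\binom wr$. This expression has the same value at $w=r-1$ and $w=r$, and is strictly increasing afterwards. If $w\le k-3$, equality must hold, and it follows that $H\in\mathcal H_1$. The only other possibility is $k=r+3$ and $w=r+1$, which is treated in the Appendix. ∎

## 4. Concluding Remarks

For $k\ge8$ and large $n$ with $r\nmid n-1$, the bound in Theorem 2.6 exceeds the size of Construction 2.3 by less than $t$. We have not closed this gap.

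**Question.** Is $t\lfloor(n-1)/r\rfloor+\varepsilon$ the exact maximum in Theorem 2.6 for all $8\le k\le2r+1$ and all large $n$?

Claim 3.1 also applies to shorter paths when leaves are allowed. Let $6\le k\le r+2$. A one-edge piece cannot contain an end of $P$ in its trace, so every pendant part has at least $r-k+3$ tips. Hence
$$\operatorname{ex}^{\rm conn}_r(n,\mathcal{BP}_k)\le\max\left\{\frac tr,\frac1{r-k+3}\right\}n+O_r(1).$$
The two densities are attained by Construction 2.3 and by edges that share a $(k-3)$-set and are otherwise disjoint. For $k=r+1$, the second density is $1/2>t/r$. So the formula with leading term $tn/r$, stated in [11] for $k\le r+1$, needs an additional term.

Finally, Li and Luo [10] ask whether their families $\mathcal H_2$ and $\mathcal H_3$ are extremal among 2-connected hypergraphs with no Berge cycle of length at least $k$, for $k\le2r+1$. The answer is negative for the two largest values of $k$.

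For $k=2r+1$, take all edges with at least $r-1$ vertices in a fixed $r$-set. Cycles have length at most $2r$, and there are $r(n-r)+1$ edges. The proposed families have at most $\frac{r+1}{r-1}(n-2)$.

For $k=2r$, attach disjoint pairs to an $(r-1)$-set $K$, each by two edges as in $\mathcal S'_{n,r}$. Then complete $K$ and one pair to a clique. Between consecutive vertices of $K$, a cycle can contain two vertices only in that pair, so its length is at most $2r-1$. This hypergraph has $n$ edges, whereas members of $\mathcal H_2$ have $n-1$.

## 5. Appendix: Proofs for the case $k=r+3$

*Remainder of the proof of Theorem 2.1.* Here $a=1$, and all pieces of $C$ are $2$-shallow by Claim 3.3.

**Case 1:** $\mu=0$. All edges of $C$ are petals, so all tips of pendant parts are leaves. In particular, each one-edge piece contains a leaf.

In a larger piece, apply Lemma 2.10. Every edge $e\ne f$ has $j(e)=0$, so it has a tip. If $|Y|\ge2$, then $\tau(e)=\emptyset$ and $e$ has at least two tips. The piece then has at least as many leaves as edges. If $|Y|=1$, we charge $f$ equally to its $r-1$ vertices in the piece. Since $1/(r-1)\le\sigma$ and $w\ge r+1$,
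$$|E(H)|\le p+\frac{w-r+1}{r-1}\le p+1+\sigma(w-r-1).$$
So (B) holds strictly.

**Case 2:** $U=\{y\}$. Let $e_1,e_2$ be the edges of $C$ at $y$. Suppose a vertex of $(e_1\cup e_2)\setminus V(C)$ lies in an edge outside $E(C)$. By (F3), that edge has $r-1\ge2$ vertices on $C$, contrary to (F4). Thus there are no remote pieces, and all tips are leaves.

Every vertex of $C$ has a neighbor on $C$ in $K$. By (F2) and Lemma 2.7(a), no piece has a route, so every piece has one edge. If $K\cup\{y\}$ is an edge, it lies on $C$ by the choice of $C$. Hence every edge other than $e_1,e_2$ contains a leaf. Thus $|E(H)|\le p+2$, which gives (B). ∎

*Remainder of the proof of Corollary 2.5.* Let $w=r+1$. Theorem 2.1 gives $|E(H)|=n-r+1=p+2$. At most $r+1$ edges have no leaf, so at least $n-3r+1$ edges have exactly one. These have at most $\binom{r+1}2$ different cores, so $H$ has a large sunflower.

Since equality holds in (B), we are in Case 2 above. Neither $e_1$ nor $e_2$ contains a leaf, and every other edge consists of one leaf and $r-1$ vertices of $K\cup\{y\}$. The unique non-leaf $z$ outside $K\cup\{y\}$ therefore lies in both $e_1$ and $e_2$.

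Suppose another edge contains $y$. Start at its leaf, follow $y,e_1,z,e_2$, and then use petals to pass through all of $K$ and end at a second leaf. This is a Berge path on $r+3$ vertices, a contradiction. So all other edges are petals, and $H\cong\mathcal S'_{n,r}$. ∎
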